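\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\AAA{\mathbb{A}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\bn{\mathbf{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Full faithfulness beyond overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kedlaya proved that restriction from overconvergent to convergent
$F$-isocrystals is fully faithful. We prove full faithfulness for all
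partially overconvergent isocrystals which, on some dense open subset, are
subquotients of convergent $F$-isocrystals. The objects need not carry any
Frobenius structure themselves. The statement becomes false if subquotients
are replaced by extensions. We also extend Kedlaya's theorem to higher Ext
groups, under an optimal condition on slopes.
\end{abstract}

\section{Introduction}

A variety in characteristic $p$ carries two kinds of $p$-adic local systems,
the convergent and the overconvergent isocrystals. Slope filtrations live in
the first category and finite dimensional cohomology in the second, so one
often has to move a construction from one to the other. The basic tool for
this is the theorem of Kedlaya \cite{K04}, which builds on work of de~Jong
\cite{dJ}: on a smooth variety, every convergent morphism between
overconvergent $F$-isocrystals is overconvergent.

Tsuzuki \cite[Conjecture~1.2.1]{Ts02} predicted the same without Frobenius
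structures, but Abe \cite{Abe} showed that some hypothesis is needed. We give
one that involves only the convergent objects, and only their restrictions to
an arbitrarily small open set.

Let $\cO$ be a complete discrete valuation ring of mixed characteristic, with
residue field $k$, fraction field $K$, and an endomorphism $\sigma$ lifting
the $q$-th power map, where $q$ is a power of $p$. Let
$U \subseteq X \subseteq Y$ be dense open immersions of $k$-varieties, with
$X$ smooth. We consider the restriction functor
\[
j^*: \Isoc^\dagger(X,Y/K) \to \Isoc(U/K)
\]
from isocrystals on $X$ overconvergent along $Y \setminus X$ to convergent
isocrystals on $U$; see \cite{Ber}. Say that a convergent isocrystal is
\emph{of Frobenius origin} if it is a subquotient of the isocrystal underlying
a convergent $F^a$-isocrystal, for some $a>0$. The subquotient need not be
stable under Frobenius.

\begin{theorem} \label{thm:main}
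Let $E_1, E_2 \in \Isoc^\dagger(X,Y/K)$. If $j^*E_1$ and $j^*E_2$ are of
Frobenius origin, then $\Hom(E_1,E_2) \to \Hom(j^*E_1,j^*E_2)$ is bijective.
\end{theorem}

Kedlaya's theorem follows on taking $U=X$ and $Y$ proper. Since we assume
nothing about local monodromy or exponents, we also obtain the essential
image of his functor: only the connection has to overconverge.

\begin{cor} \label{cor:image}
Let $E \in \Isoc^\dagger(X,Y/K)$ be arbitrary.
\begin{enumerate}
\item[(a)] Every $F^a$-structure on $j^*E$ comes from a unique one on $E$.
\item[(b)] If $E'$ is an $F^a$-isocrystal on $(X,Y)$, every monomorphism of
isocrystals $j^*E \to j^*E'$ comes from a morphism $E \to E'$.
\end{enumerate}
\end{cor}

One would like to assume only that the Jordan--H\"older constituents of the
$j^*E_i$ admit Frobenius structures. This is not enough, even for $Y$ proper.

\begin{theorem} \label{thm:example}
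There is an overconvergent isocrystal of rank $3$ on $\mathbb{G}_m$ which is
unipotent as a convergent isocrystal, and which has a convergent horizontal
section that is not overconvergent.
\end{theorem}

Kedlaya's theorem has been extended to partially overconvergent
$F$-isocrystals \cite[Theorem~4.2.1]{K08}, \cite{Caro}, and to $F$-able
overholonomic $\mathcal{D}$-modules by Caro and D'Addezio \cite{CD}. It has
been refined by Tsuzuki's minimal slope theorem \cite{Ts23} and D'Addezio's
parabolicity theorem \cite{DA}. All of these start from a Frobenius structure
which is already overconvergent, at least on constituents, and which provides
de~Jong's descending slope filtration. That filtration is not available here.
We use Kedlaya's method of reduction to a local statement, and then study all
the Frobenius antecedents of the given module at once. After rescaling they
have limits, which lie in one finite module over a power series ring. The main
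outside inputs are the theory of exponents of Christol--Mebkhout \cite{CM} and
Dwork, and the $p$-adic Turrittin theorem of \cite{K15}.

We also extend Kedlaya's theorem in a second direction. For overconvergent
$F$-isocrystals $E_1,E_2$, let $\Ext^i_\dagger(E_1,E_2)$ and
$\Ext^i(E_1,E_2)$ be the cohomology groups of the mapping fibre of $1-F$ on
the rigid, respectively convergent, cohomology complex of
$E_1^\vee \otimes E_2$. In degrees $0$ and $1$ they classify morphisms and
extensions.

\begin{theorem} \label{thm:ext}
Suppose that $k$ is perfect, $\cO = W(k)$ and $q=p$. Let $E_1,E_2$ be
overconvergent $F$-isocrystals on a smooth variety, and let $r \geq 0$ be an
integer. If $E_1^\vee \otimes E_2$ has no generic slope in $(-r,0]$, then
\[
\Ext^i_\dagger(E_1,E_2) \to \Ext^i(E_1,E_2)
\]
is bijective for $i \leq r$ and injective for $i=r+1$. No rational number can
be removed from the interval $(-r,0]$.
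\end{theorem}

For $r=0$ the condition is empty, and this is Kedlaya's theorem. For constant
coefficients there are closely related results in \cite{CD}, proved with the
de~Rham--Witt complex.

\section{Definitions and notations}

Through Section~\ref{sec:local} we assume that $k$ is algebraically closed, so
that $\sigma$ is an automorphism of $K$. Let $\pi$ be a uniformizer, and
normalize $|p| = p^{-1}$. Let $\Gamma$ be the $\pi$-adic completion of
$\cO((t))$, and put $\cE = \Gamma[1/p]$ and $S = \cO[[t]][1/p]$. For a Laurent
series $x = \sum x_i t^i$, put $|x|_\rho = \sup |x_i| \rho^i$ and
$|x| = |x|_1$. The norm of a vector or matrix is the largest norm of an entry.
For $\rho<1$, let $R_\rho$ be the ring of $x \in \cE$ with
$|x_i|\rho^i \to 0$ as $i \to -\infty$. It is complete for
$\max(|\cdot|,|\cdot|_\rho)$. Put $\cE^\dagger = \bigcup_\rho R_\rho$. For
$x \in \cE^\times$, let $\ord x$ be the least $i$ with $|x_i| = |x|$; this is
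additive on products.

Put $\theta = t\,d/dt$ and $\sigma(t) = t^q$. A \emph{differential module} is
a finite free module with an operator $\theta$ satisfying the Leibniz rule. A
\emph{$(\sigma,\nabla)$-module} over $\cE$ has in addition a $\sigma$-linear
map $F$ which takes bases to bases and satisfies $\theta F = qF\theta$. We
freely replace $(\sigma,q,F)$ by a power. A differential module over $\cE$ is
\emph{of Frobenius origin} if it is a subquotient of a
$(\sigma,\nabla)$-module. This class is stable under sums, duals and tensor
products.

A finite separable extension of $k((t))$ lifts to extensions $\cE'^\dagger$
and $\cE'$ of the same shape in a new variable, and
$\cE \cap \cE'^\dagger = \cE^\dagger$. Frobenius origin is preserved by such an
extension, because the Taylor isomorphism allows one to change the Frobenius
lift.

\begin{lemma} \label{lem:embed}
A differential module of Frobenius origin embeds into a
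$(\sigma,\nabla)$-module.
\end{lemma}
\begin{proof}
Let $D' \subseteq D''$ be differential submodules of a
$(\sigma,\nabla)$-module $D$. Pullback by $\sigma$ turns a composition series
of the differential module $D$ into a strict filtration of
$\sigma^*D \cong D$ of the same length. Hence it permutes the isomorphism
classes of the constituents. After replacing $\sigma$ by a power, every
constituent has a Frobenius structure, and so does $\det D'$. If $D'$ has rank
$m$, the wedge product embeds $D''/D'$ into
$\Hom(\det D', \bigwedge^{m+1} D)$.
\end{proof}

Consider a differential module $M$ over $\cE$, over $R_\rho$, or over the ring
of functions on a closed annulus. Call it \emph{solvable} if
$\limsup_j \| \binom{\theta}{j} y\|^{1/j} \leq 1$ for all $y \in M$. On an
annulus this is the \emph{Robba condition}. By Dwork's trick,
$(\sigma,\nabla)$-modules over $\cE$ are solvable, and hence so are their
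subquotients.

If $M$ is solvable, then $\mu_{q^\ell}$ acts on
$M \otimes_{\QQ_p} \QQ_p(\mu_{q^\ell})$ by the Taylor series
$\zeta^\theta = \sum_j (\zeta-1)^j \binom{\theta}{j}$, semilinearly over
$t \mapsto \zeta t$. The projectors
\[
\Pi_{a,\ell} = q^{-\ell} \sum_{\zeta^{q^\ell}=1} \zeta^{-a} \zeta^\theta
\qquad (a \in \ZZ/q^\ell\ZZ)
\]
are pointwise limits of elements of $\QQ_p[\theta]$. They therefore act on
$M$, preserve closed $\theta$-stable subspaces, and commute with base change.
They define the \emph{grading of level $\ell$}, for which $t$ has degree $1$.
On a $(\sigma,\nabla)$-module $D$ we have
$\zeta^\theta F = F (\zeta^q)^\theta$. Thus
$F\Pi_{a,\ell} = \Pi_{qa,\ell+1}F$, and the grading of level $\ell$ is the
decomposition
\begin{equation} \label{eq:grading}
D = \bigoplus_{0 \leq a < q^\ell} t^a F^\ell(D).
\end{equation}

We collect the results on $p$-adic differential equations that we need. Bases
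are written as row vectors.

\begin{theorem} \label{thm:quoted}
Let $N$ be a differential module over $\cE^\dagger$, with basis $\bn$ and
rank $n$, such that $N \otimes \cE$ is solvable.
\begin{enumerate}
\item[(a)] After a finite separable extension of $k((t))$, the module $N$
satisfies the Robba condition on some annulus $\rho_0 < |t| < 1$.
\end{enumerate}
Assume this condition holds. Fix $\rho \in (\rho_0,1) \cap p^\QQ$, and let $T$
be the ring of functions on $\rho \leq |t| \leq \rho^{1/2}$. For
$V \in \GL_n(T)$, let $\|V\|$ be the largest of the four numbers
$|V^{\pm 1}|_\rho$, $|V^{\pm 1}|_{\rho^{1/2}}$.
\begin{enumerate}
\item[(b)] There are \emph{exponents} $\alpha_1,\dots,\alpha_n \in \ZZ_p$, a
constant $C$, and matrices $V^{(m)} \in \GL_n(T)$ for all large $m$, such that
$\|V^{(m)}\| \leq C^m$ and the $i$-th vector of $\bn V^{(m)}$ has degree
$\alpha_i$ at level $m$.
\item[(c)] If the $\alpha_i$ are rational, then on $\rho_0<|t|<1$ there is a
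basis on which $\theta$ acts by a constant matrix with eigenvalues in
$\QQ \cap \ZZ_p$.
\end{enumerate}
\end{theorem}

By continuity of the generic radius of convergence \cite[\S 11.3]{K10}, $N$ is
solvable at $1$ in the usual sense. So (a) is \cite[Theorem~3.8.21]{K15}; note
that the Robba condition is insensitive to extension of $K$. Part (b) is
Dwork's construction of the Christol--Mebkhout exponents
\cite[\S 13.5]{K10}. Part (c) is a case of the $p$-adic Fuchs theorem
\cite[Theorem~13.6.1]{K10}.

Finally, call a subset of $\cE$ \emph{tight} if it is bounded for $|\cdot|$
and, for each $m$, is contained in $t^{-c}S + \pi^m\Gamma$ for some $c$. These
are the bounded sets for Fontaine's weak topology. A set bounded for both
$|\cdot|$ and some $|\cdot|_\rho$ with $\rho<1$ is tight. Sums, products and
derivatives of tight sets are tight. A set of vectors or matrices is tight if
its coordinates are; this does not depend on the basis.

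Let $L$ be an algebraic closure of $k((t))$, with valuation ring
$\mathfrak{o}_L$. Put $\tilde\Gamma = W(L) \otimes_{W(k)} \cO$,
$\tilde\cE = \tilde\Gamma[1/p]$ and
$\tilde S = W(\mathfrak{o}_L) \otimes_{W(k)} K$. Embed $\cE$ into $\tilde\cE$
by $t \mapsto [t]$, and define tight subsets of $\tilde\cE$ using $\tilde S$
and $\tilde\Gamma$. If $\Sigma \subset \tilde\cE$ is tight, so is
$\bigcup_{\ell \geq 0} \sigma^{-\ell}(\Sigma)$.

\section{Frobenius and the growth of poles} \label{sec:poles}

In this section we bound the poles of a vector $y$ in terms of those of the
vectors $F^\ell \theta^i y$, uniformly in $\ell$. As in \cite{dJ}, we
diagonalize Frobenius over $\tilde\cE$.

\begin{lemma} \label{lem:linear}
Let $D$ be a finite dimensional $\cE$-vector space and
$\lambda: D \to \tilde\cE^a$ an $\cE$-linear map. If $\Sigma \subseteq D$ and
$\lambda(\Sigma)$ is tight, then $\mu(\Sigma)$ is tight for every
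$\mu \in D^\vee$ vanishing on $\ker \lambda$.
\end{lemma}
\begin{proof}
Choose a $\Gamma$-basis $(u_i)$ of $\lambda(D) \cap \tilde\Gamma^a$. After
scaling, we must show that if $\sum c_i u_i$ ranges over a tight set, with
$c_i \in \Gamma$, then so does each $c_i$. The reductions of the $u_i$ are
independent over the complete field $k((t))$, and all norms on their span are
equivalent. So the reductions of the $c_i$ have bounded pole order. Write
$c_i = c_i' + \pi c_i''$ with $c_i' \in t^{-c}\cO[[t]]$, where $c$ is fixed,
and $c_i'' \in \Gamma$. The vectors $\sum c_i'' u_i$ again form a tight set.
By induction, the pole orders of the $c_i$ are bounded modulo each power of
$\pi$.
\end{proof}

Let $D$ be a $(\sigma,\nabla)$-module of rank $d$ over $\cE$. After replacing
$F$ by a power, the Dieudonn\'e--Manin theorem gives a basis of
$D \otimes \tilde\cE$ consisting of vectors $b$ with $Fb = p^{s(b)}b$ and
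$s(b) \in \ZZ$. In this section and the next we call the $s(b)$ the slopes.
Let $D^s$ be the largest differential submodule of $D$ contained in the span
of the $b$ with $s(b) \geq s$. It is stable under $F$, so it is also the
largest $(\sigma,\nabla)$-submodule with all slopes at least $s$.

Choose a basis $e_1,\dots,e_d$ of $D$ and integers $s_i$ such that each $D^s$
is spanned by the $e_i$ with $s_i \geq s$. Use this basis to define the norm
on $D$. For $y = \sum y_i e_i$ and $\ell \geq 0$, put
\[
[y]_\ell = (p^{\ell s_1} y_1, \dots, p^{\ell s_d} y_d) \in \cE^d.
\]
Let $\bar D = \bigoplus_s D^s/D^{s+1}$, with Frobenius $p^{-s}F$ on the $s$-th
summand. The $e_i$ identify $\bar D$ with $\cE^d$.

\begin{prop} \label{prop:key}
\begin{enumerate}
\item[(a)] There is a constant $C$ with $|F^\ell y| \leq C\,|[y]_\ell|$ for
all $y$ and $\ell$.
\item[(b)] Let $\Sigma \subset D$ be tight. Consider all pairs $(y,\ell)$ with
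$F^\ell\theta^i y \in \Sigma$ for $0 \leq i<d$. Then the vectors $[y]_\ell$
form a tight set.
\item[(c)] We have $[\theta y]_\ell = (\theta + G_\ell)[y]_\ell$ and
$[Fy]_{\ell-1} = A_\ell\,\sigma([y]_\ell)$, where $G_\ell$ and $A_\ell$
converge in norm to the matrices of $\theta$ and $F$ on $\bar D$.
\end{enumerate}
\end{prop}
\begin{proof}
The vector $e_i$ is a combination of eigenvectors of slope at least $s_i$. So
$p^{-\ell s_i} F^\ell e_i$ is bounded, which gives (a). The matrices $G$ and
$A$ of $\theta$ and $F$ on $D$ have $(i,j)$ entry zero unless $s_i \geq s_j$.
The corresponding entries of $G_\ell$ and $A_\ell$ are
$p^{\ell(s_i-s_j)}G_{ij}$ and $p^{\ell(s_i-s_j)-s_i}A_{ij}$, which gives (c).

For (b), fix $j$ and put $s = s_j$. Let $\lambda_b: D \to \tilde\cE$ be the
coordinate along $b$, and let $\lambda = (\lambda_b)_{s(b) \leq s}$. The
identity
\[
p^{\ell s} \lambda_b(z) =
p^{\ell(s-s(b))}\, \sigma^{-\ell}\bigl(\lambda_b(F^\ell z)\bigr)
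\]
shows that the vectors $p^{\ell s}\lambda(\theta^i y)$ with $i<d$ form a tight
set. Let $\mu \in D^\vee$ vanish on $\ker\lambda$. By Lemma~\ref{lem:linear},
the elements $p^{\ell s}\mu(\theta^i y)$ form a tight set. By the Leibniz
rule, so do the elements $p^{\ell s}(\theta^i\mu)(y)$ with $i<d$.

As $\mu$ varies, these forms $\theta^i\mu$ span the differential submodule of
$D^\vee$ generated by the annihilator of $\ker\lambda$. This submodule is the
annihilator of $D^{s+1}$, and so it contains the form $y \mapsto y_j$.
\end{proof}

\section{Passage to the limit}

Call a matrix \emph{orthonormal} if it has entries in $\Gamma$ and its columns
are independent modulo $\pi$. Such a matrix $B$ satisfies $|Bx| = |x|$.

\begin{lemma} \label{lem:basis}
Let $M \subset \cE^d$ be an $S$-submodule such that the reduction of
$M \cap \Gamma^d$ lies in $t^{-c}k[[t]]^d$ for some $c$. Then $M$ is free on
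the columns of an orthonormal matrix. In particular, $M$ is closed.
\end{lemma}
\begin{proof}
The reduction is a finite free $k[[t]]$-module. Lift a basis to
$M \cap \Gamma^d$. By successive approximation, the lifts generate
$M \cap \Gamma^d$ over $\cO[[t]]$.
\end{proof}

The hypothesis holds, for instance, if $M$ is spanned by vectors which are
independent over $\cE$.

Fix a nonprincipal ultrafilter on the positive integers $\nu$; ``almost all''
will refer to it. Let $\cO_\infty$ be the inverse limit of the ultrapowers of
the rings $\cO/\pi^m$. It is a complete discrete valuation ring with
uniformizer $\pi$, algebraically closed residue field, and an automorphism
$\sigma$. Form $\Gamma_\infty$, $\cE_\infty$, $S_\infty$ from it.

A tight sequence $(x_\nu)$ in $\cE$ has a coefficientwise limit
$\lim x_\nu \in \cE_\infty$. Modulo $\pi^m$ such a sequence involves only
finitely many negative powers of $t$. It follows that $\lim$ respects sums,
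products, $\theta$, $\sigma$ and the gradings, and that
\begin{equation} \label{eq:transfer}
\lim x_\nu \in t^{-c}S_\infty + \pi^m\Gamma_\infty
\iff x_\nu \in t^{-c}S + \pi^m\Gamma \text{ for almost all } \nu.
\end{equation}
Every element of $\Gamma_\infty$ is the limit of a tight sequence in $\Gamma$.

Put $D_\infty = \bar D \otimes \cE_\infty = \cE_\infty^d$. Suppose that
$\ell_\nu \to \infty$ and that $[y_\nu]_{\ell_\nu}$ is a tight sequence with
limit $y \in D_\infty$. Then for fixed $i,j,a$,
\begin{equation} \label{eq:commute}
F^j\theta^i y = \lim\, [F^j\theta^i y_\nu]_{\ell_\nu - j}, \qquad
\Pi_{a,j}\, y = \lim\, [\Pi_{a,j}\, y_\nu]_{\ell_\nu}.
\end{equation}
The first formula follows from Proposition~\ref{prop:key}(c). For the second,
write $[F^j z]_\ell = A_{\ell,j}\,\sigma^j([z]_{\ell+j})$. By
\eqref{eq:grading},
$[\Pi_{a,j}z]_\ell = A_{\ell,j}\Pi_{a,j}(A_{\ell,j}^{-1}[z]_\ell)$, where the
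projector on the right acts on Laurent series. As $\ell \to \infty$, the
matrix $A_{\ell,j}$ tends to the invertible matrix of $F^j$ on $\bar D$.

We now define the module which will contain all our limits. It is modelled on
the module $D^+$ of the theory of $(\varphi,\Gamma)$-modules \cite{Col}. Put
\[
P = \{ y \in D_\infty : \text{for each $i \geq 0$, the set }
\{F^j\theta^i y\}_{j \geq 0} \text{ is tight} \}.
\]

\begin{prop} \label{prop:P}
The set $P$ is a free $S_\infty$-module on the columns of an orthonormal
matrix $Q$. It is graded at every level.
\end{prop}
\begin{proof}
By construction $\bar D^0 = \bar D$ and $\bar D^1 = 0$. So
Proposition~\ref{prop:key} applies to $\bar D$ with all $s_i=0$. We claim that
there is an integer $m$ with the following property.
\begin{quote}
If $y \in \bar D$ has $|y| \leq 1$, and
$F^j\theta^i y \in S^d + \pi^m\Gamma^d$ for some $j$ and all $i<d$, then
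$y \in t^{-m}S^d + \pi\Gamma^d$.
\end{quote}
Otherwise, choose a counterexample $(y_m,j_m)$ for each $m$. The vectors
$F^{j_m}\theta^i y_m$ are bounded by Proposition~\ref{prop:key}(a), so they
form a tight set. By Proposition~\ref{prop:key}(b) the $y_m$ form a tight set,
a contradiction. By \eqref{eq:transfer}, the same property holds in
$D_\infty$.

The Leibniz rule shows that $P$ is a $\theta$-stable $S_\infty$-module. Let
$y \in P$ with $|y| \leq 1$. For $j$ large and $i<d$,
\[
F^j\theta^i(ty) = t^{q^j} F^j(1+\theta)^i y \in
S_\infty^d + \pi^m\Gamma_\infty^d.
\]
Hence $y$ has a pole of order at most $m+1$ modulo $\pi$, and
Lemma~\ref{lem:basis} applies. Being closed and $\theta$-stable, $P$ is
graded.
\end{proof}

\section{Lattices in the antecedents} \label{sec:lattices}

Let $N$, $\bn$, $\rho$, $T$ be as in Theorem~\ref{thm:quoted}(b). Assume that
the wedge product $h$ of the vectors of $\bn$ is horizontal, and that
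$N \otimes \cE$ is a differential submodule of a module $D$ as in
Section~\ref{sec:poles}. Write $R = R_\rho$. The module $\bn R^n$ is solvable,
and its gradings agree with those of $\bn T^n$ and of $D$.

Let $T^+$ be the ring of functions on the disc $|t| \leq \rho^{1/2}$, so that
$R \cap T^+ = S$. Any $V \in \GL_n(T)$ extends $N$ across this disc as a
vector bundle, with module of bounded sections
\[
\cL(V) = \bn\bigl(R^n \cap V (T^+)^n\bigr).
\]

\begin{lemma} \label{lem:glue}
\begin{enumerate}
\item[(a)] The module $\cL(V)$ has an $S$-basis $\bn V'$ with
$V' \in \GL_n(R) \cap V\GL_n(T^+)$ and $|\ord\det V'| \leq C\log\|V\|$, where
$C$ depends only on $n$ and $\rho$.
\item[(b)] If $\bn x \in \cL(V)$, then $|x|_\rho \leq \|V\|^4\,|x|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Analytic vector bundles on the projective line are sums of line bundles. So
$V = V_-\diag(t^{m_i})V_+$, with $V_+ \in \GL_n(T^+)$ and $V_-$ invertible on
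the disc $\rho \leq |t| \leq \infty$. Take $V' = V_-\diag(t^{m_i})$. Then
$\ord\det V' = \sum m_i$ is the slope of $\log|\det V|_\tau$ as a function of
$\log\tau$, for $\rho \leq \tau \leq \rho^{1/2}$. This proves (a).

The maximum principle applied to $V^{-1}x$, followed by log-convexity, gives
\[
|x|_\rho \leq \|V\|\,|V^{-1}x|_{\rho^{1/2}} \leq \|V\|^2|x|_{\rho^{1/2}}
\leq \|V\|^2\,|x|_\rho^{1/2}\,|x|^{1/2}.
\]
This proves (b).
\end{proof}

Now take positive integers $\ell_\nu \to \infty$ and matrices
$V_\nu \in \GL_n(T)$. Assume that $\|V_\nu\| \leq C_0^{\ell_\nu}$ for some
$C_0$, and that the vectors of $\bn V_\nu$ are homogeneous at level
$2\ell_\nu$. Then $\cL(V_\nu)$ is graded at level $2\ell_\nu$. Consequently
the $S$-module
\[
M_\nu = \{y \in D: F^{\ell_\nu}y \in \cL(V_\nu)\}
\]
is graded at level $\ell_\nu$.

\begin{prop} \label{prop:lattice}
There are constants $c_0,c_1$, depending on $C_0$ but not otherwise on the
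sequences $(\ell_\nu)$ and $(V_\nu)$, for which the following hold.
\begin{enumerate}
\item[(a)] The module $M_\nu$ has a basis $y_1,\dots,y_n$ such that the matrix
$B_\nu$ with columns $[y_i]_{\ell_\nu}$ is orthonormal. The vectors
$F^{\ell_\nu}y_i$ form a basis of $N \otimes \cE$.
\item[(b)] Some $n \times n$ minor $\Delta_\nu$ of $B_\nu$ has
$|\Delta_\nu| = 1$ and $|\ord\Delta_\nu| \leq c_0$.
\item[(c)] The sequence $(B_\nu)$ is tight. Its limit satisfies
$tB_\infty = QZ$, where $Z$ is a matrix over $\cO_\infty[[t]]$ having an
$n \times n$ minor not divisible by $t^{c_1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We drop the index $\nu$ where possible, and write $\cL = \cL(V)$.

(a) By \eqref{eq:grading}, $F^\ell(M)$ is the part of $\cL$ of degree $0$ at
level $\ell$. Over the principal ideal domain $\sigma^\ell(S)$, the module
$\cL$ is free of rank $nq^\ell$. Its $q^\ell$ graded parts have equal rank,
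since multiplication by $t$ embeds each into the next. So $M$ is free of rank
$n$ over $S$. Moreover
\begin{equation} \label{eq:index}
t^{q^\ell}\cL \subseteq S \cdot F^\ell(M) \subseteq \cL.
\end{equation}
Hence $F^\ell$ takes a basis of $M$ to a basis of $N \otimes \cE$. In
particular a basis of $M$ is independent over $\cE$, and
Lemma~\ref{lem:basis} applies.

(b) The horizontal elements of $\bigwedge^n D$ form a finite dimensional
$K$-vector space $H$, on which $F$ is bijective. By (a),
\[
y_1 \wedge \dots \wedge y_n = w \cdot F^{-\ell}h
\]
for some $w \in \cE^\times$. Apply $F^\ell$. By \eqref{eq:index} and
Lemma~\ref{lem:glue}(a),
\[
q^\ell\,|\ord w| = |\ord\sigma^\ell(w)| \leq nq^\ell + C\ell\log C_0.
\]
So $\ord w$ is bounded. The coordinates of the elements of $H$ span a finite
dimensional $K$-subspace of $\cE$. The function $\ord$ takes finitely many
values on it, because elements with distinct values are independent over $K$.
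Each $n \times n$ minor of $B$ is such a coordinate multiplied by $w$ and by a
power of $p$. Thus the nonzero minors have bounded $\ord$, and one of them has
norm $1$.

(c) Let $y$ be one of the basis vectors, and fix $i$. By
Proposition~\ref{prop:key}(a) and (c), the vector
\[
F^\ell\theta^i(ty) = t^{q^\ell}(1+q^{-\ell}\theta)^i F^\ell y \in \bn R^n
\]
is bounded for $|\cdot|$, independently of $\nu$. By Lemma~\ref{lem:glue}(b)
applied to $F^\ell y$, its coordinates in the basis $\bn$ have
$|\cdot|_\rho$ at most $C_i^{\ell}\rho^{q^\ell}$ for some constant $C_i$. This
is bounded as well. So these vectors form a tight set as $\nu$ varies.

For $0 \leq j \leq \ell$ we have
$F^{\ell-j}\theta^{i'}F^j\theta^i(ty) = q^{ji'}F^\ell\theta^{i+i'}(ty)$. By
Proposition~\ref{prop:key}(b), the vectors $[F^j\theta^i(ty)]_{\ell-j}$ form
a tight set as both $\nu$ and $j$ vary. Taking $i=j=0$ shows that $(B_\nu)$ is
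tight. By \eqref{eq:commute}, the columns of $tB_\infty$ lie in $P$. So
$tB_\infty = QZ$ with $Z$ over $S_\infty$ and $|Z| \leq 1$.

By (b), some $n \times n$ minor of $tB_\infty$ has $t$-adic valuation at most
$c_0+n$ modulo $\pi$. The matrix $Q$ does not depend on the sequences. The
Cauchy--Binet formula therefore gives a minor of $Z$ whose valuation modulo
$\pi$ is less than a constant $c_1$.
\end{proof}

\section{Local full faithfulness} \label{sec:local}

We apply Proposition~\ref{prop:lattice} twice, first to the bases which define
the exponents and then to a Fuchsian basis.

\begin{prop} \label{prop:rational}
In the situation of Section~\ref{sec:lattices}, the exponents of $N$ are
rational.
\end{prop}
\begin{proof}
Let $\alpha$ be one of them. Define $\alpha^{(\ell)} \in \ZZ_p$ by
$\alpha + b = q^\ell\alpha^{(\ell)}$, with $b$ an integer in $[0,q^\ell)$.
Thus $-\alpha^{(\ell)}$ is obtained from $-\alpha$ by deleting its first
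$\ell$ digits in base $q$. We show that the sequence $\alpha^{(\ell)}$ has
finitely many limit points.

Suppose $\alpha^{(\ell_\nu)} \to \beta$ with $\ell_\nu \to \infty$, and take
$V_\nu = V^{(2\ell_\nu)}$. The constants $C_0$ and $c_1$ do not depend on
$\beta$. For $\ell = \ell_\nu$ and $\cL = \cL(V_\nu)$, the map $F^\ell$
identifies $M_\nu/tM_\nu$ with the part of $\cL/t^{q^\ell}\cL$ of degree $0$
at level $\ell$. By Lemma~\ref{lem:glue}(a), the degrees of
$\cL/t^{q^\ell}\cL$ at level $2\ell$ are the $\alpha_i+b$ with
$0 \leq b<q^\ell$. So the degrees of $M_\nu/tM_\nu$ at level $\ell$ are the
$\alpha_i^{(\ell)}$.

Fix $j$. For $\nu$ large, let $J_\nu$ be the matrix over $S$ which expresses
the vectors $\Pi_{\beta,j}y_i$ in the basis $(y_i)$ of $M_\nu$. It is bounded
because $B_\nu$ is orthonormal. The trace of $J_\nu(0)$ is the rank of
$\Pi_{\beta,j}$ on $M_\nu/tM_\nu$, which lies in $\{1,\dots,n\}$ for $\nu$
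large. Put $M_\infty = B_\infty S_\infty^n$, and pass to the limit using
\eqref{eq:commute}, for this projector and the others. We find that $M_\infty$
is graded at level $j$, and that the degree $\beta$ occurs in
$M_\infty/tM_\infty$.

By Proposition~\ref{prop:lattice}(c) and Cramer's rule,
\[
tM_\infty \subseteq P, \qquad tM_\infty \cap t^{c_1}P \subseteq t^2M_\infty.
\]
Hence $tM_\infty/t^2M_\infty$ is a graded subquotient of $P/t^{c_1}P$, and
$\beta+1$ occurs as a degree of $P/t^{c_1}P$ at every level. This space has
dimension at most $c_1d$, so there are at most $c_1d$ limit points $\beta$.

Choose $j$ such that the limit points are distinct modulo $q^j$. For $\ell$
large, $\alpha^{(\ell)}$ is congruent to a limit point modulo $q^{j+1}$. So
from some point on, any $j$ consecutive digits of $-\alpha$ determine the next
one. The digits are then eventually periodic.
\end{proof}

\begin{theorem} \label{thm:local}
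Let $N$ be a differential module over $\cE^\dagger$ such that $N \otimes \cE$
is of Frobenius origin. Then every horizontal element $v$ of $N \otimes \cE$
lies in $N$.
\end{theorem}
\begin{proof}
Replace $N$ by $N \oplus N^\vee$, so that it has a basis with horizontal wedge
product. We may pass to finite separable extensions of $k((t))$. By
Theorem~\ref{thm:quoted}(a) and Lemma~\ref{lem:embed}, we may therefore assume
that we are in the situation of Section~\ref{sec:lattices}.

By Proposition~\ref{prop:rational}, Theorem~\ref{thm:quoted}(c) applies.
Adjoin a root of $t$ of order prime to $p$ to make the eigenvalues integers,
and multiply generalized eigenvectors by powers of the new variable. We are
again in the situation of Section~\ref{sec:lattices}, and now there is
$V \in \GL_n(T)$ such that $\theta$ acts on $\bn V$ by a constant nilpotent
matrix. On the constant span of this basis each $\zeta^\theta$ is unipotent
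and of finite order, hence trivial. So the basis vectors have degree $0$ at
every level.

Apply Proposition~\ref{prop:lattice} with $\ell_\nu = \nu$ and $V_\nu = V$.
The modules $\cL = \cL(V)$ and $M_\nu$ are stable under $\theta$. The map
$F^\nu$ identifies $M_\nu/tM_\nu$ with $\cL/t\cL$. Thus the matrix $H_\nu$ of
$\theta$ on the basis of $M_\nu$ has entries in $S$, and $H_\nu(0)^n=0$. It is
bounded by Proposition~\ref{prop:key}(c). In the limit, $\theta$ acts on the
columns of $B_\infty$ by a matrix $H_\infty$ over $S_\infty$, with
$H_\infty(0)$ nilpotent.

Since $F$ is bijective on the horizontal elements of $D$, we can put
$v_\nu = F^{-\nu}v$. By Proposition~\ref{prop:key}(b), the sequence
$[v_\nu]_\nu$ is tight. Its limit $v_\infty$ is horizontal. It lies in $P$ by
\eqref{eq:commute}, because $[F^jv_\nu]_{\nu-j} = [v_{\nu-j}]_{\nu-j}$.

By Proposition~\ref{prop:lattice}(a), $[v_\nu]_\nu = B_\nu x_\nu$ for some
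$x_\nu \in \cE^n$. Write $\Delta_\nu = t^bu(1+\pi z)$, where $|b| \leq c_0$,
$u \in \cO[[t]]^\times$, and $z$ ranges over a tight subset of $\Gamma$. The
geometric series shows that $(\Delta_\nu^{-1})$ is tight. By Cramer's rule
$(x_\nu)$ is tight; let $x$ be its limit. Then $QZx = tv_\infty \in P$, so
$Zx$ has entries in $S_\infty$. As $Z$ has rank $n$, the entries of $x$ lie in
the fraction field of $S_\infty$. They satisfy
\[
\theta x + H_\infty x = 0.
\]
At a maximal ideal of $S_\infty$ other than $(t)$, the operator $\theta$
increases the order of a pole, so $x$ has no pole there. A pole of order $e>0$
at $t=0$ would make $e$ an eigenvalue of $H_\infty(0)$. Therefore
$x \in S_\infty^n$.

Fix $m$. By \eqref{eq:transfer}, $x_\nu \in S^n + \pi^m\Gamma^n$ for some
$\nu$. So there is $y \in M_\nu$ with $|[v_\nu - y]_\nu| \leq |\pi|^m$. By
Proposition~\ref{prop:key}(a),
\[
|v - F^\nu y| \leq C|\pi|^m, \qquad F^\nu y \in \cL.
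\]
Since $\cL$ is closed and $m$ is arbitrary, $v \in \cL \subset N$.
\end{proof}

\section{Local to global}

We now allow $k$ to be arbitrary. As in \cite[\S 7]{K04}, we push forward to
affine space and then work in one variable. We use two standard facts. First,
restriction from $(X,Y)$ to $(U',Y)$ is fully faithful for every dense open
$U' \subseteq X$, without Frobenius structures \cite[Theorem~5.2.1]{K07}.
Second, a finite morphism of pairs which is finite \'etale on the open parts
has an exact pushforward. This preserves horizontal sections and Frobenius
structures, and commutes with restriction to convergent isocrystals
\cite[\S 5.1]{Ts02}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor is faithful. Put $E = E_1^\vee \otimes E_2$, so that $j^*E$ is of
Frobenius origin. We must show that every horizontal section $v$ of $j^*E$
comes from $E$. We may work locally on $Y$ and treat the components of $X$
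separately, so assume that $Y$ is affine and integral, of dimension $n>0$. By
the first fact, we may shrink $U$ and replace $X$ by $U$.

There is a finite, generically \'etale map $Y \to \AAA^n$. Indeed, take a
Noether normalization $(f_i)$ and functions $(h_i)$ whose differentials are
generically a basis. For $e>0$ the functions $x_i = f_i^{p^e} + h_i$ define a
generically \'etale map. The $h_i$ are integral over $k[f_1,\dots,f_n]$, so
for $e$ large, any valuation of $k(Y)/k$ which is negative on some $f_i$ is
negative on some $x_i$. The map is then finite.

After shrinking $U$ and pushing forward, we may thus assume that $Y = \AAA^n$
and that $U$ is the complement of a hypersurface $\bar g=0$. After a change of
coordinates $\bar g$ is monic in $x_n$; choose a monic lift $g$. Put
$A = K\langle x_1,\dots,x_n,1/g\rangle$. Let $A^\dagger \subset A$ consist of
the functions which extend to the locus $|g| \geq \eta$ in the closed unit
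polydisc, for some $\eta<1$. Then $E$ is a finite projective
$A^\dagger$-module $M$ with connection, and $v \in M \otimes A$. It suffices
to prove that $f = \mu(v)$ lies in $A^\dagger$ for each $\mu \in M^\vee$. We
may assume $|f| \leq 1$.

Embed $\cO\langle x_1,\dots,x_{n-1}\rangle$ isometrically into a complete
discrete valuation ring $\cO'$ with uniformizer $\pi$, algebraically closed
residue field $k'$, and a Frobenius lift extending $\sigma$ and
$x_i \mapsto x_i^q$. (Localize at $\pi$, take the direct limit along
Frobenius, and pass to the completed maximal unramified extension.) Form the
rings $\Gamma$, $\cE$, $\cE^\dagger$ over $\cO'$. For each root of $\bar g$ in
$k'$, choose a lift $a \in \cO'$. The substitution $x_n \mapsto a+t$ defines a
map $\iota_a: A \to \cE$ which takes $A^\dagger$ into $\cE^\dagger$. After a
change of Frobenius lift, it takes convergent $F$-isocrystals to
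$(\sigma,\nabla)$-modules. Theorem~\ref{thm:local} now gives
$\iota_a(f) \in \cE^\dagger$.

Hence there is an integer $c$ such that, for all $a$ and all $m \geq 1$,
$\iota_a(f)$ has a pole of order at most $cm$ modulo $\pi^m$. Since
$\iota_a(g) \in (t,\pi)$, the function $f_m = g^{(c+1)m}f$ satisfies
$\iota_a(f_m) \in \cO'[[t]] + \pi^m\Gamma$.

We claim that $f_m$ is a polynomial modulo $\pi^m$. If not, division with
remainder writes it modulo $\pi^m$ as a polynomial plus $\pi^i u/g^e$, with
$i<m$, $\bar u \neq 0$ and $\deg_{x_n} u < \deg_{x_n} g^e$. Then
$\bar u/\bar g^e \in k'(x_n)$ is nonzero, has no finite pole, and vanishes at
infinity. This is impossible. It follows that
\[
f = \sum_{m \geq 0} \pi^m u_m\, g^{-(c+1)(m+1)}
\qquad\text{with } u_m \in \cO[x_1,\dots,x_n],
\]
and so $f \in A^\dagger$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:image}]
For (a), apply the theorem to the Frobenius pullback of $E$ and to $E$, in
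both orders. For (b), the monomorphism shows that $j^*E$ is of Frobenius
origin.
\end{proof}

\section{Higher extension groups}

In this section we prove Theorem~\ref{thm:ext}. The device of replacing
Frobenius by its left inverse in order to gain overconvergence is taken from
Cherbonnier--Colmez \cite{CC} and Colmez--Nizio\l\ \cite{CN}.

Put $E = E_1^\vee \otimes E_2$, and assume that the variety $X$ is connected.
For $r=0$ the assertion follows from full faithfulness, so let $r \geq 1$.
Consecutive generic slopes of an indecomposable overconvergent $F$-isocrystal
differ by at most $1$ \cite[Theorem~1.1.5]{DK}. We may therefore assume that
the generic slopes of $E$ are either all positive or all at most $-r$.

\begin{lemma}
If the generic slopes of $E$ are positive, then $1-F$ is bijective on its
convergent and rigid cohomology.
\end{lemma}
\begin{proof}
On an affine open set with a Frobenius lift, $F$ is topologically nilpotent on
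each term of the convergent de~Rham complex, since the norm is computed at the
generic point. This settles convergent cohomology. The same argument applies
to the log convergent cohomology of a log $F$-isocrystal with positive generic
slopes on a normal crossings pair.

By Grothendieck's specialization theorem, every pullback of $E$ has positive
slopes. By semistable reduction \cite{K11}, $X$ has a proper hypercovering
each of whose terms has a normal crossings compactification, to which the
pullback of $E$ extends as a log $F$-isocrystal with nilpotent residues. On
each term, rigid cohomology equals log convergent cohomology
\cite[\S 2.4]{Sh}. We conclude by cohomological descent \cite{Ts03}.
\end{proof}

\begin{lemma}
If the generic slopes of $E$ are at most $-r$, then the cone of the comparison
map between the two mapping fibres of $1-F$ has no cohomology in degrees at
most $r$.
\end{lemma}
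\begin{proof}
Both theories satisfy Zariski descent and are unchanged by finite \'etale
pushforward. The open sets which are finite \'etale over an affine space form
a basis \cite[\S 7]{K04}. So we may assume $X = \AAA^n$. Let $M$ be the module
over $K\langle x_1,\dots,x_n\rangle^\dagger$ attached to $E$, with
$\sigma(x_i) = x_i^p$. Let $C^\bullet \subset \hat C^\bullet$ be its
overconvergent and convergent de~Rham complexes.

Define a $\sigma^{-1}$-linear operator on forms by
\[
\psi(x^I\,d\log x_J) = p^{-|J|}x^{I/p}\,d\log x_J,
\]
read as $0$ unless $p$ divides $I$. The formula
$\Psi(F(m) \otimes \omega) = m \otimes \psi(\omega)$ defines an endomorphism
of both complexes, with $\Psi F = 1$.

Grade the complexes by giving $F(m) \otimes x^I d\log x_J$ the degree $I$
modulo $p$. The part of degree $0$ is the image of $F$. The Lie derivative
along $\theta_i = x_i\,\partial/\partial x_i$ is homotopic to zero on each
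graded part, and acts on such an element by $m \mapsto (I_i+p\theta_i)m$. This
is invertible if $p \nmid I_i$. Indeed, the Taylor condition shows that
$\prod_{0 \leq a<e}(\theta_i-a)$ has norm at most $1$ for some $e$, on all
polydiscs of radius close enough to $1$, so the powers of $\theta_i$ are
bounded there. Thus $F$ and $\Psi$ are quasi-isomorphisms, and we may replace
$1-F$ by $1-\Psi$. It now suffices to show that on $\hat C^j/C^j$, the map
$1-\Psi$ is injective for $j \leq r$ and surjective for $j<r$.

The powers of $p^{-r}F$ on $M^\vee$ are bounded for the Gauss norm. The ring
$\cO\langle x_1,\dots,x_n\rangle^\dagger$ is noetherian, so $M^\vee$ has
finitely many generators $\mu_a$ with $F\mu_a = p^r\sum_b B_{ab}\mu_b$, where
$B$ is a matrix over this ring. For $w \in \hat C^j$ and $|J|=j$, let $u$ be
the vector of coefficients of $d\log x_J$ in the forms $\mu_a(w)$. Then $\Psi$
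acts on $u$ by
\[
\Psi_0(u) = p^{r-j}\psi(Bu).
\]
For $j<r$ this is a strict contraction, so $1-\Psi$ is surjective on
$\hat C^j$.

Let $j \leq r$, so that $|\Psi_0u| \leq |u|$. Write $|\cdot|_\rho$ for the
norm on the polydisc of radius $\rho$, with $\rho>1$ close to $1$. For
$|u| \leq 1$, log-convexity gives
\begin{equation} \label{eq:psi}
|\Psi_0u|_\rho \leq |Bu|_{\rho^{1/p}} \leq |B|_\rho\,|u|_\rho^{1/p}.
\end{equation}
Suppose that $|u| \leq 1$ and that $b = u - \Psi_0u$ has $|b|_\rho<\infty$.
For every $m$ we have $u = \sum_{i<m}\Psi_0^ib + \Psi_0^mu$. Let $u'$ be a
polynomial truncation of $u$, and put
$u'' = \sum_{i<m}\Psi_0^ib + \Psi_0^mu'$. Then $|u-u''| \leq |u-u'|$. By
\eqref{eq:psi}, $|u''|_\rho \leq C$ for $m$ large, with $C$ independent of
$u'$. Letting $u'$ tend to $u$ gives $|u|_\rho \leq C$, so $u$ is
overconvergent. This proves injectivity.
\end{proof}

It remains to prove the last sentence of Theorem~\ref{thm:ext}. Let
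$s \in [0,r)$ be rational, and put $i = \lfloor s \rfloor+1 \leq r$. On
$\AAA^i$, take a constant $F$-isocrystal of slope $-s$ and a nonzero
horizontal section $e$. The series
\[
\omega = \sum_{m \geq 0} F^m(e\,dx_1 \wedge \dots \wedge dx_i)
\]
converges because $s<i$. The form $(1-F)\omega$ is exact, so $\omega$ defines
a class in $\Ext^i$. The coefficient of
$(x_1 \cdots x_i)^{p^m}d\log x_1 \wedge \dots \wedge d\log x_i$ in $\omega$
has norm comparable to $p^{-m(i-s)} \geq p^{-m}$. In an exact form this
coefficient has norm $o(p^{-m})$. So $\omega$ is nonzero in convergent
cohomology. Since $H^i_{\mathrm{rig}}(\AAA^i) = 0$, the class does not come
from $\Ext^i_\dagger$.

\section{A unipotent counterexample}

We finish by proving Theorem~\ref{thm:example}. The construction rests on a
matrix with two factorizations. Put
\[
L(z) = \begin{pmatrix} 1&0&0\\ z&1&0\\ 1&z^{-1}&1 \end{pmatrix}, \qquad
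U(z) = \begin{pmatrix} 1&-z^{-1}&1\\ 0&1&-z\\ 0&0&1 \end{pmatrix}.
\]
Their product $B(z) = L(z)U(z)$ is
\[
\begin{pmatrix} 1&-z^{-1}&1\\ z&0&0\\ 1&0&1 \end{pmatrix}
= \begin{pmatrix} 0&1&1\\ 1&0&0\\ 0&1&0 \end{pmatrix}
\begin{pmatrix} z&0&0\\ 0&1&0\\ 0&0&z^{-1} \end{pmatrix}
\begin{pmatrix} 1&0&0\\ 1&0&1\\ 0&-1&0 \end{pmatrix}.
\]
Hence $H = zB'(z)B(z)^{-1}$ is constant.

We will choose powers $\delta_i$ and $n_i$ of $p$, for $i \geq 0$. Put
$\Lambda_i = \diag(1,\delta_i,\delta_i^2)$,
$L_i = \Lambda_iL(t^{n_i})\Lambda_i^{-1}$ and
$U_i = \Lambda_iU(t^{n_i})\Lambda_i^{-1}$. Starting from $Y_0=V_0=1$, define
matrices over $\QQ[t,t^{-1}]$ by
\[
Y_{i+1} = Y_iL_iU_i, \quad V_{i+1} = V_iU_i, \quad
g_i = Y_iV_i^{-1}, \quad G_i = \theta(Y_i)Y_i^{-1}.
\]
With $e_1,e_2,e_3$ the standard basis, we have
\begin{align*}
g_{i+1}-g_i &= Y_i(L_i-1)V_i^{-1}, \\
G_{i+1}-G_i &= n_i\,Y_i\Lambda_iH\Lambda_i^{-1}Y_i^{-1}, \\
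g_{i+1}e_1 &= Y_ie_1 + \delta_it^{n_i}Y_ie_2 + \delta_i^2Y_ie_3.
\end{align*}
For $n_i$ large, the term of highest degree in $g_{i+1}e_1$ is $c_it^{m_i}$,
where the vector $c_i \neq 0$ and the integer $m_i-n_i$ do not depend on
$n_i$. Also $|L_i-1| = |\delta_i|$, whatever $n_i$ is.

At step $i$, first choose $\delta_i$ so that
\[
|g_{i+1}-g_i| < \min(p^{-i},|c_0|,\dots,|c_{i-1}|).
\]
Then choose $n_i$ so large that $m_i>i$, that $|c_i| \geq 1/m_i$, and that
$G_{i+1}-G_i$ has norm at most $p^{-i}$ on the annulus
$p^{-1} \leq |t| \leq p$.

The limit $G$ of the $G_i$ is analytic on this annulus. The limit $g$ of the
$g_i$ lies in $\GL_3(\ZZ_p\langle t,t^{-1}\rangle)$. Moreover
\[
g^{-1}(Gg - \theta g) = \lim_i\, \theta(V_i)V_i^{-1}
\]
is strictly upper triangular. So the connection $\theta-G$ is unipotent on
$|t|=1$, and $v = ge_1$ is horizontal. In particular the generic radius of
convergence at $|t|=1$ equals $1$. By continuity of this radius, $\theta-G$
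defines an overconvergent isocrystal on $\mathbb{G}_m$. The coefficient of
$t^{m_i}$ in $v$ has norm $|c_i| \geq 1/m_i$, so $v$ is not overconvergent.
This proves Theorem~\ref{thm:example}.

\end{document}
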